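\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title[$G$-Fredholm Property by Averaging]
{The $G$-Fredholm Property of \\ the $\bar\partial$-Neumann Problem by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A nonnegative self-adjoint operator is Fredholm as soon as its form domain embeds compactly in the underlying Hilbert space. For a Laplacian on a compact manifold, this can be checked with a first-order estimate and Rellich's theorem. One does not need to know that the eigenfunctions are smooth.

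On a noncompact manifold the embedding is usually compact only locally, and the Fredholm property may fail. There is a substitute when a unimodular Lie group $G$ acts freely and properly with compact quotient. Closed invariant subspaces of $L^2$ then have a von Neumann dimension $\dim_G$. An invariant operator is called $G$-{\it Fredholm} when its kernel has finite $G$-dimension and its image contains a closed invariant subspace of finite $G$-codimension. We show that local compactness, averaged over the group, is enough for this property. The result is a short proof of the main theorem of Perez \cite{P1}.

\begin{theorem}\label{main}
Suppose that a unimodular Lie group $G$ acts by holomorphic transformations on a complex manifold $\bar M$ with smooth, strongly pseudoconvex boundary, making it a principal $G$-bundle over a compact base. Then the Kohn Laplacian $\square$ is $G$-Fredholm in $L^2(M,\Lambda^{p,q})$ for all $p$ and all $q>0$. In fact, its spectral subspace for any bounded interval has finite $G$-dimension.
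\end{theorem}

\begin{corollary}\label{coh}
Under the same hypotheses, the reduced $L^2$ Dolbeault cohomology satisfies $\dim_G L^2\bar H^{p,q}(M)<\infty$ for $q>0$.
\end{corollary}

\begin{rem}
The principal bundle hypothesis is what is meant in \cite{P1} by a free action with compact quotient; see Section 2 there.
\end{rem}

For compact $\bar M$ the theorem is due to Kohn \cite{K}, who built on the basic estimate of Morrey \cite{Mo}. Fredholm theory in von Neumann algebras goes back to Breuer \cite{B}, and the case of discrete $G$ was settled by Gromov, Henkin and Shubin \cite{GHS}. The proof of the general case in \cite{P1} starts from boundary regularity of all orders for $(\square+1)^{-1}$, taken from \cite{FK,E}. It derives localized higher-order estimates, glues them into global ones, shows that the spectral projections have Schwartz kernels smooth up to the boundary, and computes their traces from these kernels. The later treatments known to us \cite{P2,PS1,PS2} rest on the same regularity theory.

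The proof below uses no regularity theorem for $\square$, either at the boundary or in the interior. It needs no higher-order estimates, global Sobolev spaces or Schwartz kernels. Writing $Q$ for the quadratic form of $\square+1$, we first show that forms supported in a fixed compact set satisfy
\[
\|u\|^2\le\epsilon\, Q(u)+\sum_{j=1}^N|\langle u,v_j\rangle|^2
\]
for suitable $v_1,\dots,v_N$ depending on $\epsilon$. We then translate an element of a spectral subspace by $s\in G$, multiply by a cutoff $\chi$, apply this inequality, and integrate in $s$. The definition of the trace now bounds the $G$-dimension by $\sum_j\|\chi v_j\|^2$. Besides the constructions of $\square$ and $\dim_G$ and the spectral theorem, we quote only the Sobolev trace and Rellich theorems and the Friedrichs--H\"ormander density lemma. None of these three involves pseudoconvexity or a group.

Several of the ideas have earlier sources. The closest is the method of Shubin \cite{S}, used also by Todor, Chiose and Marinescu \cite[\S1]{TCM}, in which an elliptic operator on a covering is localized and a finite-rank correction is summed over the deck group. That method ends by counting copies of $L^2(G)$, which gives nothing here, since $\dim_GL^2(G)=\infty$ unless $G$ is discrete. We replace the count by Lemma \ref{frame}, an inequality version of the fact that the squared norm of an admissible vector equals the dimension of the module it generates; see F\"uhr \cite[Theorem 1.6]{F}. Averaging cutoffs over $G$ is standard in $L^2$-index theory \cite{CM,W}. Local compactness is a classical consequence of Kohn's subelliptic $1/2$-estimate \cite{FK}. As any positive gain will do, we obtain it more cheaply by the familiar device of extension by zero.

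Section 2 recalls the $G$-trace and records the averaging inequality. Section 3 contains the dimension bound, Section 4 the local compactness, and Section 5 the proof of the theorem. The appendix proves the basic estimate and can be skipped by readers who know it.

\section{Preliminaries}

As in \cite{P1}, $\bar M=M\cup bM$ lies in a complex manifold $\tilde M$ of the same dimension $n$, and $M=\{\rho<0\}$ with $\rho$ smooth and $d\rho\ne0$ on $bM$. The group acts on the right, and $X=\bar M/G$. Compact subsets of $\bar M$, in particular supports of cutoff functions, may meet $bM$.

Fix a Haar measure on $G$. On $\bar M$ fix an invariant Hermitian metric and a smooth positive invariant measure, for instance the Riemannian volume. Put $\mathcal H=L^2(M,\Lambda^{p,q})$, with inner product linear in the first argument. The pullbacks $R_s$ by the maps $x\mapsto xs$ form a strongly continuous unitary representation of $G$ in $\mathcal H$.

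We recall the definition of $\dim_G$; see \cite[\S7.2]{Pe} and \cite[\S V.2]{T}. For $f,h\in L^2(G)$ let $(L_fh)(s)=\int_Gf(t)h(t^{-1}s)\,dt$. The bounded operators in $L^2(G)$ that commute with right translations carry a canonical trace $\tr_G$, for which
\begin{equation}\label{trace}
\tr_G(L_f^*L_f)=\|f\|^2_{L^2(G)}\qquad\text{if $f\in L^2(G)$ and $L_f$ is bounded.}
\end{equation}
A measurable section of $\bar M\to X$ identifies $\mathcal H$ with $L^2(G)\otimes\mathcal K$, where $\mathcal K$ is an $L^2$ space over $X$, and turns $R_s$ into right translation in the first factor. An orthonormal basis $(\psi_l)$ of $\mathcal K$ then gives $\mathcal H=\bigoplus_lL^2(G)\otimes\psi_l$. If $A\ge0$ is a bounded invariant operator in $\mathcal H$ with diagonal blocks $A_{ll}$, one sets
\[
\Tr_GA=\sum_l\tr_GA_{ll}\in[0,\infty].
\]
This functional is additive on positive operators, hence monotone. The $G$-dimension of a closed invariant subspace is $\Tr_G$ of the orthogonal projection onto it.

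\begin{lemma}\label{average}
Let $0\le h\in C_c(\bar M)$. There are constants $c\ge0$ and $C$ such that, for every integrable $w\ge0$,
\[
c\int_Mw\ \le\ \int_G\int_Mh(x)\,w(xs)\,dx\,ds\ \le\ C\int_Mw .
\]
If $h$ is positive somewhere on each orbit, one can take $c>0$.
\end{lemma}

\begin{proof}
By Tonelli's theorem the middle term is $\int_Mh^Gw$, where $h^G(x)=\int_Gh(xs^{-1})\,ds$. The function $h^G$ is invariant, and it is continuous because the action is proper. Let $c$ and $C$ be its minimum and maximum on the compact space $X$.
\end{proof}

\section{$G$-Fredholm Operators}

\begin{definition}
A closed, densely defined, invariant operator $A$ in $\mathcal H$ is $G$-{\it Fredholm} if $\dim_G\ker A<\infty$ and $\im A$ contains a closed invariant subspace $V$ with $\dim_GV^\perp<\infty$.
\end{definition}

\begin{rem}\label{spectral}
Let $A\ge0$ be self-adjoint and invariant, and let $L$ be its spectral subspace for $[0,\delta]$, where $\delta>0$. By the spectral theorem, $L$ is invariant, $\ker A\subset L$ and $L^\perp\subset\im A$. So $A$ is $G$-Fredholm if $\dim_GL<\infty$.
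\end{rem}

The next lemma is our only computation with the trace.

\begin{lemma}\label{frame}
Let $L\subset\mathcal H$ be closed and invariant. Suppose that there are $\phi_1,\dots,\phi_N\in\mathcal H$ and a constant $C$ with
\begin{equation}\label{framebounds}
\|u\|^2\le\sum_{j=1}^N\int_G|\langle R_su,\phi_j\rangle|^2\,ds\le C\|u\|^2\qquad(u\in L).
\end{equation}
Then $\dim_GL\le\sum_j\|\phi_j\|^2$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $L$, and for $u\in\mathcal H$ put
\[
(T_ju)(s)=\langle R_sPu,\phi_j\rangle=\langle R_su,P\phi_j\rangle .
\]
By \eqref{framebounds}, the equivariant operators $T_j:\mathcal H\to L^2(G)$ are bounded and $P\le\sum_jT_j^*T_j$. Fix $j$, write $P\phi_j=\sum_lf_l\otimes\psi_l$, and let $\tilde f_l(t)=\overline{f_l(t^{-1})}$. Since $G$ is unimodular, $\|\tilde f_l\|=\|f_l\|$ and
\[
T_j(h\otimes\psi_l)(s)=\int_Gh(ts)\overline{f_l(t)}\,dt=(L_{\tilde f_l}h)(s)\qquad(h\in L^2(G)).
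\]
Thus $(T_j^*T_j)_{ll}=L_{\tilde f_l}^*L_{\tilde f_l}$, and \eqref{trace} gives
\[
\Tr_G(T_j^*T_j)=\sum_l\|f_l\|^2=\|P\phi_j\|^2\le\|\phi_j\|^2 .
\]
Now sum over $j$ and use the monotonicity of $\Tr_G$.
\end{proof}

\section{The $\bar\partial$-Neumann Problem}

The group plays no part in this section. We assume that $q>0$ and that $M$ is strongly pseudoconvex: $\partial\dbar\rho(Z,\bar Z)>0$ for every nonzero $(1,0)$-vector $Z$ tangent to $bM$. The symbol $\lesssim$ denotes inequality up to a constant independent of the forms and test functions involved.

Let $\dbar$ be the maximal operator in $L^2$ and $\dbar^*$ its Hilbert space adjoint. On $\mathcal D=\Dom\dbar\cap\Dom\dbar^*\subset\mathcal H$ put
\[
e(u)=|\dbar u|^2+|\dbar^*u|^2+|u|^2,\qquad Q(u)=\int_Me(u).
\]
The Kohn Laplacian is the nonnegative self-adjoint operator $\square=\dbar\dbar^*+\dbar^*\dbar$ with domain $\{u\in\mathcal D\mid\dbar u\in\Dom\dbar^*,\ \dbar^*u\in\Dom\dbar\}$. On this domain $Q(u)=\langle\square u,u\rangle+\|u\|^2$. By the Leibniz rule, multiplication by a real $\zeta\in C_c^\infty(\bar M)$ preserves $\mathcal D$, and pointwise
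\begin{equation}\label{leibniz}
e(\zeta u)\lesssim(\zeta^2+|d\zeta|^2)\,e(u).
\end{equation}

Let $\mathcal D_0=\mathcal D\cap C_c^\infty(\bar M,\Lambda^{p,q})$. We quote the following application of Friedrichs mollifiers, which holds for any smooth boundary; see \cite[Propositions 1.2.4 and 2.1.1]{H} or \cite[Lemma 3.5.1]{MM}.

\begin{lemma}\label{density}
Every $u\in\mathcal D$ with compact support in $\bar M$ is a limit of elements of $\mathcal D_0$ in the norm $Q^{1/2}$.
\end{lemma}

\noindent
The lemma is usually stated for relatively compact smooth domains. To get the version above, apply it in such a domain that agrees with $M$ near $\supp u$, and multiply the approximants by a fixed cutoff.

\begin{definition}
An {\it adapted chart} is a holomorphic coordinate patch $U\subset\tilde M$ with a smooth orthonormal frame $Z_1,\dots,Z_n$ of $(1,0)$-vector fields on $U\cap\bar M$. If $U$ meets $bM$, we require that $Z_j\rho=0$ for $j<n$.
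\end{definition}

Such charts cover $\bar M$. In an adapted chart with dual frame $\omega_1,\dots,\omega_n$, we expand forms in the orthonormal basis $\omega^I\wedge\bar\omega^J$ and let vector fields act on the coefficients. Write $|\bar Zu|^2=\sum_j|\bar Z_ju|^2$. The following is the classical basic estimate, which is proved in the appendix.

\begin{lemma}\label{basic}
For $u\in\mathcal D_0$ supported in a fixed compact subset of an adapted chart,
\[
\int_M|\bar Zu|^2+\int_{bM}|u|^2\lesssim Q(u).
\]
\end{lemma}

\begin{lemma}\label{compact}
For each compact $K\subset\bar M$, the set
\[
S_K=\{u\in\mathcal D\mid\supp u\subset K,\ Q(u)\le1\}
\]
is precompact in $\mathcal H$.
\end{lemma}

\begin{proof}
Let $U$ be an adapted chart and let $\zeta\in C_c^\infty(U)$ be real. By a finite partition of unity on $K$ and Lemma \ref{density}, it suffices to show that $\{\zeta u\mid u\in\mathcal D_0,\ Q(u)\le2\}$ is precompact. Regard $U$ as a subset of $\mathbb C^n$ and use Euclidean measures, which are comparable to the given ones on $\supp\zeta$.

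Let $f$ be a coefficient of such a form $\zeta u$. The fields $\partial/\partial\bar z_k$ are smooth combinations of the $\bar Z_j$. Hence, by \eqref{leibniz} and Lemma \ref{basic}, $f$ and $\partial f/\partial\bar z_k$ are bounded in $L^2(M\cap U)$ and $f$ is bounded in $L^2(bM\cap U)$, uniformly in $u$. Let $F$ equal $f$ on $M\cap U$ and zero elsewhere in $\mathbb C^n$. For $\varphi\in C_c^\infty(\mathbb C^n)$, integration by parts gives
\[
\left|\int_{\mathbb C^n}F\,\frac{\partial\varphi}{\partial\bar z_k}\right|
\le\int_{M\cap U}\left|\frac{\partial f}{\partial\bar z_k}\right||\varphi|+\int_{bM\cap U}|f||\varphi|
\lesssim\|\varphi\|_{H^{3/4}(\mathbb C^n)} .
\]
The last step uses the trace theorem: for $r>1/2$, restriction to a compact piece of a smooth real hypersurface is bounded from $H^r(\mathbb C^n)$ to $L^2$. So the distributions $\partial F/\partial\bar z_k$ are bounded in $H^{-3/4}(\mathbb C^n)$. By Plancherel's theorem,
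\[
\|F\|_{H^{1/4}}^2=\|F\|_{H^{-3/4}}^2+4\sum_{k=1}^n\left\|\frac{\partial F}{\partial\bar z_k}\right\|_{H^{-3/4}}^2\lesssim1 .
\]
Finally, by Rellich's theorem, a bounded subset of $H^{1/4}(\mathbb C^n)$ with supports in a fixed compact set is precompact in $L^2$.
\end{proof}

\begin{corollary}\label{finite}
For each compact $K\subset\bar M$ and each $\epsilon>0$ there are orthonormal $v_1,\dots,v_N\in\mathcal H$ such that
\begin{equation}\label{local}
\|u\|^2\le\epsilon\,Q(u)+\sum_{j=1}^N|\langle u,v_j\rangle|^2\qquad(u\in\mathcal D,\ \supp u\subset K).
\end{equation}
\end{corollary}

\begin{proof}
The precompact set $S_K$ lies within distance $\sqrt\epsilon$ of a finite-dimensional subspace. Let $(v_j)$ be an orthonormal basis of that subspace. Pythagoras' theorem gives \eqref{local} when $Q(u)=1$, and the general case follows by scaling.
\end{proof}

\section{The $G$-Fredholm Property of $\square$}

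\begin{proof}[Proof of Theorem \ref{main}]
The unitary operators $R_s$ commute with $\dbar$, hence with $\dbar^*$ and $\square$. In particular they preserve $\mathcal D$, and
\[
|R_su|(x)=|u|(xs),\qquad e(R_su)(x)=e(u)(xs).
\]
Since $X$ is compact, there is a real $\chi\in C_c^\infty(\bar M)$ that is nonzero somewhere on each orbit. Apply Lemma \ref{average} first to $h=\chi^2$, $w=|u|^2$, and then, using \eqref{leibniz}, to $h=\chi^2+|d\chi|^2$, $w=e(u)$. After multiplying $\chi$ by a constant, we get a $C>0$ such that for all $u\in\mathcal D$,
\begin{gather}
2\|u\|^2\le\int_G\|\chi R_su\|^2\,ds\le C\|u\|^2,\label{mass}\\
\int_GQ(\chi R_su)\,ds\le C\,Q(u).\label{energy}
\end{gather}

Let $\delta>0$ and let $L$ be the spectral subspace of $\square$ for $[0,\delta]$. Then $L\subset\Dom\square$, and $Q(u)\le(1+\delta)\|u\|^2$ on $L$. Take $v_1,\dots,v_N$ from Corollary \ref{finite} with $K=\supp\chi$ and $\epsilon=1/(C(1+\delta))$. For $u\in L$, apply \eqref{local} to $\chi R_su$ and integrate over $G$. By \eqref{mass} and \eqref{energy},
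\[
2\|u\|^2\le\epsilon\,C\,Q(u)+\sum_{j=1}^N\int_G|\langle R_su,\chi v_j\rangle|^2\,ds .
\]
The first term on the right is at most $\|u\|^2$, so the lower bound in \eqref{framebounds} holds with $\phi_j=\chi v_j$. The upper bound follows from Bessel's inequality and \eqref{mass}. Lemma \ref{frame} now gives
\[
\dim_GL\le\sum_{j=1}^N\|\chi v_j\|^2<\infty ,
\]
and $\square$ is $G$-Fredholm by Remark \ref{spectral}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coh}]
By definition $L^2\bar H^{p,q}(M)=\ker\dbar\big/\,\overline{\im\dbar}$. This quotient is unitarily and equivariantly isomorphic to $\ker\dbar\cap\ker\dbar^*=\ker\square$.
\end{proof}

\begin{rem}
Strong pseudoconvexity and the condition $q>0$ entered only through Lemma \ref{compact}. The theorem therefore holds for any smooth boundary and any bidegree for which the sets $S_K$ are precompact. This includes the case of a local subelliptic estimate for $\square$, treated in \cite{P2}.
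\end{rem}

\section{Appendix}

For completeness we give the integration by parts of Morrey, Kohn and H\"ormander \cite{Mo,K,H}, arranged as one application of the divergence theorem.

\begin{proof}[Proof of Lemma \ref{basic}]
Write $(\cdot,\cdot)$ for the pointwise inner product, so that $V(a,b)=(Va,b)+(a,\bar Vb)$ for a complex vector field $V$. Let $\varepsilon_j$ be exterior multiplication by $\bar\omega_j$ and let $\iota_j$ be its pointwise adjoint. In our basis these are constant matrices, and $\iota_j\varepsilon_k+\varepsilon_k\iota_j=\delta_{jk}$. Put
\[
u_j=\iota_ju,\qquad Au=\sum_j\varepsilon_j\bar Z_ju,\qquad Bu=\sum_jZ_ju_j .
\]
Then $\dbar u=Au+O(|u|)$ and $\dbar^*u=-Bu+O(|u|)$, and the condition $u\in\Dom\dbar^*$ forces $u_n=0$ on $bM$. Moreover $\sum_j|u_j|^2=q|u|^2$, and the anticommutation relation gives
\begin{equation}\label{algebra}
|Au|^2=|\bar Zu|^2-\sum_{j,k}(\bar Z_ku_j,\bar Z_ju_k).
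\end{equation}
Let $Y_{kj}$ be the $(1,0)$-part of $[Z_k,\bar Z_j]$, and consider the vector field
\[
W=\sum_j(u_j,Bu)\,Z_j-\sum_{j,k}(u_j,\bar Z_ju_k)\,\bar Z_k+\sum_{j,k}(u_j,u_k)\,\overline{Y_{kj}} .
\]

We compute its divergence from $\operatorname{div}(gV)=Vg+g\operatorname{div}V$. The derivatives falling on the first arguments of the inner products contribute
\[
|Bu|^2-\sum_{j,k}(\bar Z_ku_j,\bar Z_ju_k)+O(|u||\bar Zu|).
\]
Those falling on the second arguments contribute
\[
\sum_{j,k}\big(u_j,(Y_{kj}-[Z_k,\bar Z_j])u_k\big)=O(|u||\bar Zu|),
\]
because $Y_{kj}-[Z_k,\bar Z_j]$ has type $(0,1)$. Adding the terms $g\operatorname{div}V$ and using \eqref{algebra}, we find
\begin{equation}\label{div}
\operatorname{div}W=|Au|^2+|Bu|^2-|\bar Zu|^2+O\big(|u|\,(|u|+|Bu|+|\bar Zu|)\big).
\end{equation}

Next we evaluate $W\rho$ on $bM$. There $u_n=0$, and for $j<n$ the fields $Z_j,\bar Z_j$ are tangential, so $\bar Z_ju_n=0$. Hence the first two sums in $W$ annihilate $\rho$, and only indices $j,k<n$ survive in the third. For these indices $\partial\rho(Z_k)$ and $\partial\rho(\bar Z_j)$ vanish identically, so
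\[
Y_{kj}\rho=\partial\rho([Z_k,\bar Z_j])=-d\partial\rho(Z_k,\bar Z_j)=\partial\dbar\rho(Z_k,\bar Z_j).
\]
This is the Levi matrix, which is Hermitian and positive definite. Therefore, on the part of $bM$ in our compact set and for some $c>0$,
\[
W\rho=\sum_{j,k<n}\partial\dbar\rho(Z_j,\bar Z_k)\,(u_j,u_k)\ge c\sum_{j<n}|u_j|^2=cq|u|^2 .
\]

By the divergence theorem, $\int_M\operatorname{div}W$ is the integral of $W\rho$ over $bM$ against a smooth positive measure; it is zero if the chart misses $bM$. Since $q>0$, integrating \eqref{div} gives
\[
\int_M|\bar Zu|^2+\int_{bM}|u|^2\lesssim Q(u)+\int_M|u||\bar Zu| .
\]
To finish, use $|u||\bar Zu|\le\eta|\bar Zu|^2+\eta^{-1}|u|^2$ with $\eta>0$ small, and absorb the first term on the left.
\end{proof}

\end{document}
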